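# Theta series characterized by their Fourier support

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theta series of degree $n$ attached to a quadratic space $V$ has Fourier coefficients only at matrices represented by $V$. We prove a converse for cusp forms on symplectic and metaplectic groups over any number field. If $V$ has least dimension among the spaces representing the Fourier support of a cuspidal representation $\pi$, then $\pi$ is a theta lift from a space isometric to $V$ at all finite places. This is shown for $\dim V=n+1$ when $n\ge2$, and for $\dim V=n+2$ when $n\ge 5$. For $n=3,4$ it holds outside one family of Arthur parameters. The case $\dim V=n$ is due to J.-S. Li, and beyond $n+2$ the hypothesis is empty at the finite places. We also extend a theorem of Vignéras to every degree: a cusp form supported on finitely many square classes of discriminants is a theta series in $n$ variables.

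*Keywords:* theta lift, Fourier coefficients, distinguished representations.

**Contents.** 1. Introduction. 2. Notation. 3. Fourier expansions and Arthur parameters. 4. Local spectra. 5. The unramified places. 6. Arbitrary finite places.

## 1. Introduction

The Fourier expansion of a Siegel theta series of degree $n$ runs over the $n\times n$ matrices represented by a quadratic space $V$. The same holds for every theta lift from $\mathrm O(V)$ to $\mathrm{Sp}_{2n}$ or its double cover. Does this property characterize theta lifts?

For $\dim V<n$ this is the subject of the theory of singular forms of Freitag [F] and Howe [H]. For $\dim V=n$ and cusp forms, it was answered positively by Li [L1]. The question remains meaningful for $\dim V=n+1$ and $n+2$, and as far as we know it has been open there. These are the last cases, since a larger space represents every $n\times n$ matrix at every finite place.

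We treat both cases. The result reads off the lowest occurrence of a cusp form in the theta correspondence from its Fourier support. In this range it answers the first occurrence problem of [J] in terms different from the $L$-function criteria of [KR2], [Y], [GQT].

### 1.1 Description of the result

Fix a number field $F$, with adeles $\mathbb A$, and a nontrivial character $\psi$ of $\mathbb A/F$. Let $G_n(\mathbb A)$ be the metaplectic double cover of $\mathrm{Sp}_{2n}(\mathbb A)$, and let $\pi$ be an irreducible space of cusp forms on it. Put $\epsilon=1$ if $\pi$ is genuine and $\epsilon=0$ if it factors through $\mathrm{Sp}_{2n}(\mathbb A)$.

For $f\in\pi$ and $T\in \mathrm{Sym}_n(F)$, singular or not, put
$$f_T(g)=\int_{\mathrm{Sym}_n(F)\backslash \mathrm{Sym}_n(\mathbb A)}f(\mathbf n(X)g)\,\psi(-\operatorname{tr}TX)\,dX,\qquad \mathbf n(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix}.$$
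The *support* $\operatorname{Supp}\pi$ is the set of $T$ such that $f_T\ne0$ for some $f\in\pi$.

For a quadratic space $V$ and $x\in V^n$, let $Q(x)$ be the Gram matrix of $x$. We say that $V$ *represents* a set of matrices if each of them is some $Q(x)$. For an irreducible cuspidal representation $\tau$ of $\mathrm O(V)(\mathbb A)$, let $\Theta_V(\tau)$ be the span of the functions
$$\theta(\varphi,\xi)(g)=\int_{\mathrm O(V)(F)\backslash \mathrm O(V)(\mathbb A)}\ \sum_{x\in V^n}\omega_V(g)\varphi(h^{-1}x)\,\xi(h)\,dh,\qquad \varphi\in\mathcal S(V(\mathbb A)^n),\ \xi\in\tau .$$

**Main Theorem.** *Let $V$ be a quadratic space over $F$ that represents $\operatorname{Supp}\pi$ and has the least possible dimension $m$. Assume that $m\le n+2$ and $m<2n$. If $(n,m)$ is $(3,5)$ or $(4,6)$, assume also that in the Arthur parameter $\boxplus_i\rho_i[b_i]$ of $\pi$ not every $b_i$ equals $n-1$. Then*
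$$\pi=\Theta_{V'}(\tau),$$
*where $V'$ is isometric to $V$ at every finite place and $\tau$ is an irreducible cuspidal representation of $\mathrm O(V')(\mathbb A)$. If $m\le n+1$, or if $F$ has at most one real place, then $V'\simeq V$.*

**Remark.** The condition $m<2n$ matters only for $n\le2$. It is there because the split space of dimension $2n$ represents every matrix. Minimality is imposed because $V$ also represents the support of a lift from any of its subspaces. We make no assertion about the parameters excluded for $n=3,4$.

In the case $m=n$ the hypothesis can be weakened a great deal.

**Theorem 1.** *Suppose that the determinants of the nonsingular matrices in $\operatorname{Supp}\pi$ lie in finitely many classes of $F^\times/F^{\times2}$. Then $\pi=\Theta_U(\tau)$ for a space $U$ of dimension $n$ and an irreducible cuspidal $\tau$.*

For $n=1$, results of this kind go back to Vignéras [V] and to Gelbart and Piatetski-Shapiro [GPS]. Li's theorem assumes a single equivalence class of matrices. For $n\ge2$ one discriminant generally contains infinitely many classes.

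For a holomorphic Siegel modular form $f$, let $\operatorname{Supp}f$ be the set of matrices that occur in its expansion at some cusp. By a *theta series of $V$* we mean the theta series, with pluriharmonic coefficients, of a lattice coset in $V^n$.

**Corollary 2.** *Let $f$ be a Siegel cusp form of degree $n$ on a congruence subgroup, scalar or vector valued, of integral or half-integral weight.*

1. *If the determinants of $\operatorname{Supp}f$ lie in finitely many square classes, then $f$ is a linear combination of theta series of positive definite spaces of dimension $n$.*
2. *Let $V$ be a positive definite rational space of dimension $m$ that represents $\operatorname{Supp}f$, where $m=n+1$ and $n\ge2$, or $m=n+2$ and $n\ge5$. Assume that $m$ is even exactly when the weight is integral. Then $f$ is a linear combination of theta series of $V$ and, if $m=n+2$, of $n$-dimensional subspaces of $V$.*

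The proofs reduce to local statements. A restriction on $\operatorname{Supp}\pi$ forces certain Fourier–Jacobi modules of $\pi_v$, which are representations of $G_1(F_v)$, to miss a square class of Whittaker models. The exponents of such a module must be those of a Weil representation of an anisotropic space. An induction on $n$ then identifies one Satake parameter of $\pi_v$ (§§4–5). Knowing this parameter at almost all places gives a block $\chi[b]$ in the Arthur parameter of $\pi$, hence a pole of an $L$-function, hence a theta lift.

This determines the dimension and the discriminant of $V'$. When $m=n+2$ the Hasse invariants need a separate argument. We show that a wrong invariant would force $\tau$ to be an automorphic character (§6). The lift of a character is supported on one discriminant, and Theorem 1 then contradicts minimality.

Several tools come from earlier work. The localization of the support is Howe's [H]. Fourier–Jacobi modules are used as in [I] and [We], and our induction runs parallel to Kudla's analysis of Jacquet modules of the Weil representation [K]. The passage from a long Arthur block to a theta lift appears in [BMM], [JW] and [Wu]. The stabilizer argument that confines the lift of a character to one square class is due to Snitz [S] for $n=1$. From [A] and [GI] we use only the description of near equivalence classes, and our theorems inherit the dependence of those works on the stabilized twisted trace formula.

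## 2. Notation

### 2.1 Fields and quadratic spaces

Quadratic spaces are nondegenerate, and the zero space is allowed. A nonsingular symmetric matrix is also regarded as a quadratic space. The hyperbolic plane is $\mathbb H$. For $\dim V=m$ put
$$\operatorname{disc}V=(-1)^{m(m-1)/2}\det V,\qquad \chi_V=(\,\cdot\,,\operatorname{disc}V).$$
Neither changes when $\mathbb H$ is added to $V$.

The letter $k$ denotes a finite extension of $\mathbb Q_p$. If $p$ is odd, an anisotropic space $A$ over $k$ represents exactly $\dim A$ of the four classes in $k^\times/k^{\times2}$, and these classes determine $A$.

### 2.2 The group $G_n$ and the Weil representation

We state the notation over $k$ and write $G_n=G_n(k)$. The adelic notation is the same. Representations and automorphic forms are smooth. Unipotent subgroups are lifted canonically to $G_n$.

The roots are $\pm e_i\pm e_j$ and $\pm2e_i$. For $I\subset\{1,\dots,n\}$, let $N_I$ be the group of $\mathbf n(X)$ with $X$ supported on $I\times I$. A symmetric $I\times I$ matrix $T$ gives the character $\psi_T(\mathbf n(X))=\psi(\operatorname{tr}TX)$ of $N_I$. We write $\pi_T$ for the $(N_I,\psi_T)$-coinvariants of a representation $\pi$.

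The cover of the Siegel Levi subgroup $\mathrm{GL}_n$ is pulled back by the determinant from a double cover $\tilde k^\times$ of $k^\times$. Its elements are written $\mathbf m(a)$. Let $G^{(i)}\simeq G_1$ be the subgroup attached to the root $2e_i$, with torus $t_i:\tilde k^\times\to G^{(i)}$.

On $\mathcal S(V^n)$ the Weil representation satisfies
$$\omega_V(\mathbf n(X))\varphi(x)=\psi(\operatorname{tr}XQ(x))\varphi(x),\qquad \omega_V(\mathbf m(a))\varphi(x)=\mu_V(\det a)\varphi(xa).$$
Here
$$\mu_V=\gamma^{\epsilon}\chi_V|\cdot|^{m/2},\qquad \epsilon\in\{0,1\},\quad \epsilon\equiv m \pmod 2,$$
and $\gamma$ is the genuine character of $\tilde k^\times$ given by the Weil index. We have $\mu_{V\perp W}=\mu_V\mu_W$. The group $\mathrm O(V)$ acts by $h\varphi(x)=\varphi(h^{-1}x)$.

### 2.3 Exponents

Call an irreducible representation $\pi$ of $G_n$ *principal* if it is a subquotient of the normalized principal series induced from some $(\gamma^\epsilon\chi_1,\dots,\gamma^\epsilon\chi_n)$. The multiset $E(\pi)=\{\chi_1^{\pm1},\dots,\chi_n^{\pm1}\}$ depends only on $\pi$.

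Let $R$ be the unipotent group with roots $2e_1$ and $e_1\pm e_j$ for $j>1$. If $\pi$ is principal, its unnormalized Jacquet module $\pi_R$ has an irreducible quotient $\mu\otimes\pi'$. Here $\mu$ is a character of the torus $t_1$, and $\pi'$ is a principal representation of $G_{n-1}$. Moreover
$$E(\pi)=\{\chi^{\pm1}\}\cup E(\pi')\qquad\text{if }\ \mu=\gamma^\epsilon\chi|\cdot|^n. \tag{2.1}$$
In particular, if $\mu=\mu_W$ and $w=\dim W$, then $w\equiv\epsilon \pmod 2$ and $\chi_W|\cdot|^{w/2-n}\in E(\pi)$.

### 2.4 Arthur parameters and poles

Let $\pi$ be global, as in §1.1. We use two known theorems.

**Theorem A** ([A, Theorem 1.5.2] for $\epsilon=0$; [GI, Theorem 1.1] for $\epsilon=1$). *There are unitary self-dual cuspidal representations $\rho_i$ of $\mathrm{GL}_{d_i}(\mathbb A)$ and integers $b_i\ge1$, with $\sum d_ib_i=2n+1-\epsilon$, such that:*

- *$\rho_i$ is orthogonal if $b_i\not\equiv\epsilon\pmod2$, and symplectic otherwise.*
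- *For almost all $v$, the multiset $E(\pi_v)$, with the trivial character adjoined if $\epsilon=0$, consists of the characters $\alpha|\cdot|^j$. Here $\alpha$ runs over the unramified characters inducing $\rho_{i,v}$, and $j=\frac{1-b_i}2,\frac{3-b_i}2,\dots,\frac{b_i-1}2$.*

The formal sum $\boxplus_i\rho_i[b_i]$ is the Arthur parameter of $\pi$. Let $\chi$ be a quadratic idele class character, possibly trivial. For a large finite set of places $S$,
$$L^S(s,\pi\times\chi)=\prod_i\prod_jL^S(s+j,\rho_i\otimes\chi). \tag{2.2}$$

**Theorem B.** *Suppose that $L^S(s,\pi\times\chi)$ has a pole at $s=n+1-w/2>1$, where $w\equiv\epsilon\pmod 2$. Then $\pi=\Theta_V(\tau)$ for a space $V$ with $\dim V\le w$ and $\chi_V=\chi$, and an irreducible cuspidal $\tau$.*

The existence of such a $V$ to which $\pi$ lifts nontrivially is [KR2, Theorem 7.2.5] for $\epsilon=0$, and is proved in [Wu] for $\epsilon=1$. The first nonzero lift in a Witt tower is cuspidal and irreducible, and it lifts back to $\pi$. This is due to Mœglin [M] for $\epsilon=0$ and to Jiang and Soudry [JSo] for $\epsilon=1$.

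We also need three facts from [JS1], [JS2] about a unitary cuspidal representation $\rho$ of $\mathrm{GL}_d(\mathbb A)$.

- Its unramified inducing characters have real exponent strictly between $-\frac12$ and $\frac12$.
- $L^S(s,\rho)$ has no zero in $\operatorname{Re}s\ge1$.
- $L^S(s,\rho\times\rho^\vee)$ has a simple pole at $s=1$.

## 3. Fourier expansions and Arthur parameters

This section derives the global results from two local propositions, which are proved in §§5 and 6.

### 3.1 The Fourier expansion of $\Theta_V(\tau)$

**Lemma 3.1.** *Suppose that the cuspidal representation $\pi$ equals $\Theta_V(\tau)$.*

1. *$V$ represents $\operatorname{Supp}\pi$.*
2. *Let $V$ be anisotropic, let $T=Q(x)\in\operatorname{Supp}\pi$ be nonsingular, and put $C=x^\perp$. Then some $\xi\in\tau$ has nonzero integral over $\mathrm O(C)(F)\backslash \mathrm O(C)(\mathbb A)$.*
3. *We have $\dim V\ge n$. If $\dim V=n$, then $\operatorname{Supp}\pi$ contains a nonsingular matrix.*

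*Proof.* The coefficient at $T$ of $f=\theta(\varphi,\xi)$ is obtained by restricting the theta sum to $Q(x)=T$. This gives (1). For nonsingular $T$ the solutions form one orbit, with stabilizer $\mathrm O(C)$, and unfolding gives (2).

Suppose $r=\dim V\le n$. Take $x=(0,\dots,0,y_1,\dots,y_r)$, where the $y_i$ form a basis of $V$, and put $T=Q(x)$. The solutions for this $T$ form one free orbit, so
$$f_T(g)=\int_{\mathrm O(V)(\mathbb A)}\omega_V(g)\varphi(h^{-1}x)\,\xi(h)\,dh .$$
The orbit is closed, so this is nonzero for suitable $\varphi$ and $\xi$.

If $r<n$, then $x_1=0$, and the formula shows that $f_T$ is left invariant under $R(\mathbb A)$. Averaging over $R\cap\mathrm{GL}_n$ expresses $f_T$ as a Fourier coefficient of the constant term of $f$ along $R$. That constant term is zero, a contradiction. ∎

### 3.2 Localization

For a representation $\sigma$ of $G_n(k)$, let $\Sigma(\sigma)$ be the set of isometry classes of quadratic spaces $T$, of any dimension from $0$ to $n$, with $\sigma_T\ne0$. We call it the *spectrum* of $\sigma$. The condition does not depend on the index set $I$ or on the Gram matrix chosen for $T$.

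**Lemma 3.2.** *For a finite place $v$, the spectrum $\Sigma(\pi_v)$ consists of the classes over $F_v$ of the nonsingular principal submatrices of the matrices in $\operatorname{Supp}\pi$.*

*Proof.* A nonzero Fourier coefficient gives a nonzero local functional, so these classes lie in $\Sigma(\pi_v)$.

Conversely, take a vector of $\pi_v$ with nonzero image in $(\pi_v)_T$. Average it against $\psi_T^{-1}$ over a large lattice $L\subset N_I$. The result is a nonzero $(L,\psi_T)$-eigenvector, and so there is such an eigenvector $f\in\pi$. By weak approximation, $f(g)\neq0$ for some $g$ with trivial component at $v$. Choose $\tilde T$ with $f_{\tilde T}(g)\ne0$.

Since $g$ commutes with $L$, the characters $\psi_{\tilde T}$ and $\psi_T$ agree on $L$. For large $L$ the $I\times I$ block of $\tilde T$ is therefore close to $T$, and hence equivalent to it. ∎

Here are the two local statements. In both, $\pi$ denotes a local representation.

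**Proposition 3.3.** *Let $p$ be odd, let $n\geq1$, and let $\pi$ be a principal representation of $G_n(k)$.*

(a) *Let $V$ have dimension $m\le n+2$ and Witt index less than $n$. Suppose that every member of $\Sigma(\pi)$ embeds in $V$. Then $E(\pi)$ contains a character $\eta|\cdot|^{w/2-n}$ with $\eta^2=1$, $w\equiv\epsilon\pmod2$ and $w\le m$, where $\eta=\chi_V$ if $w=m$.*

(b) *Let $0\le r\le n$ and $\delta\in k^\times/k^{\times2}$. Suppose that every member of $\Sigma(\pi)$ has dimension at most $r$, and that those of dimension $r$ have discriminant $\delta$. Then $E(\pi)$ contains a character $\eta|\cdot|^{w/2-n}$ with $\eta^2=1$ and $w\le r$ an integer.*

**Proposition 3.4.** *Let $p$ be arbitrary, and let $V=T_0\perp\mathbb H$ have dimension $n+2\ge5$. Let $\tau$ be an irreducible representation of $\mathrm O(V)$, and let*
$$\vartheta:\mathcal S(V^n)\otimes\tau\longrightarrow\pi$$
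*be surjective, $G_n$-equivariant and $\mathrm O(V)$-invariant. Suppose that $\Sigma(\pi)$ has a member of dimension $n$ but does not contain $T_0$. Then $\mathrm{Spin}(V)(k)$ acts trivially on $\tau$.*

### 3.3 Finitely many discriminants

**Lemma 3.5.**

1. *For almost all $v$ the following holds. Suppose that $\eta|\cdot|^{w/2-n}\in E(\pi_v)$, with $\eta^2=1$ and $w<2n$ an integer. Put $b=2n+1-w$. Then for some $i$ we have $b_i\ge b$ and $b_i\equiv b\pmod2$, and $\eta$ is an inducing character of $\rho_{i,v}$.*
2. *Let $b=\max_ib_i\ge2$, and suppose that the parameter of $\pi$ contains $\chi[b]$ for a character $\chi$. Then $\pi=\Theta_{V'}(\tau)$ with $\dim V'\le2n+1-b$ and $\chi_{V'}=\chi$.*

*Proof.* (1) By Theorem A, $\eta|\cdot|^{(1-b)/2}=\alpha|\cdot|^j$ with $2j\in\mathbb Z$. The real exponent of $\alpha$ has absolute value less than $\frac12$. Hence $j=(1-b)/2$ and $\alpha=\eta$.

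(2) At $s=(b+1)/2$, every factor of (2.2) is evaluated at a point $\ge1$, so none vanishes. One factor is $\zeta^S_F$ at $1$. The character $\chi$ is orthogonal, so $2n+1-b\equiv\epsilon\pmod 2$, and Theorem B applies. ∎

*Proof of Theorem 1.* There are infinitely many places $v$ at which all the given determinants are squares. Choose one of odd residue characteristic at which $\pi_v$ is unramified and Lemma 3.5(1) holds.

By Lemma 3.2, Proposition 3.3(b) applies with $r=n$. Hence the largest $b_i$ is at least $n+1$. For this block $d_i=1$, because $d_ib_i\le2n+1$. Lemma 3.5(2) gives $\pi=\Theta_U(\tau)$ with $\dim U\le n$, and Lemma 3.1(3) gives $\dim U=n$. ∎

If $\operatorname{Supp}\pi$ had no nonsingular member, Theorem 1 would apply and contradict Lemma 3.1(3). So **$\operatorname{Supp}\pi$ always contains a nonsingular matrix**, as is known from [H] and [L2].

### 3.4 The dimension and the discriminant of $V'$

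We now prove the Main Theorem. We have $m\ge n$. If $m=n$, every nonsingular $T\in\operatorname{Supp}\pi$ is isometric to $V$. Theorem 1 then applies, and $U\simeq T\simeq V$.

Assume from now on that $m>n$. Then $n\ge2$, and $n\ge3$ if $m=n+2$. By Lemma 3.1(1) and minimality,
$$\pi \text{ is not a lift from a space of dimension less than } m. \tag{3.1}$$
A block with $b_i\ge n+1$ would contradict (3.1), as in the proof of Theorem 1. So every $b_i\le n$.

Since $m<2n$, each $V_v$ has Witt index less than $n$. Lemma 3.2 and Proposition 3.3(a) give a character $\eta_v|\cdot|^{w_v/2-n}\in E(\pi_v)$ for almost all $v$. Lemma 3.5(1) and the bound $b_i\le n$ give $w_v\ge n+1$. Hence $w_v$ is the unique $w\in\{n+1,n+2\}$ with $w\equiv\epsilon\pmod2$, and $w\le m$.

Put $b=2n+1-w\in\{n,n-1\}$. The index $i$ supplied by Lemma 3.5(1) must have $b_i=b$. Thus
$$\text{for almost all } v,\ \ \eta_v \text{ is an inducing character of some } \rho_{i,v} \text{ with } b_i=b. \tag{3.2}$$

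*The integer $b$ is the largest $b_i$.* Otherwise $b=n-1$, so $n\geq 3$, and some $b_j=n$. By parity $\rho_j$ is symplectic, so $d_j\ge2$. Then $2n+(n-1)\le2n+1$, which is impossible.

*The sum $d=\sum_{b_i=b}d_i$ is at most $2$.* Otherwise $3b\le2n+1-\epsilon$. For $b=n$ this contradicts $n\ge2$. For $b=n-1$ we have $m=n+2$ and $\epsilon\equiv n\pmod2$. The inequality then forces $n\in\{3,4\}$, and it is an equality. So every $b_i$ equals $n-1$, which is the excluded case.

*The $\rho_i$ with $b_i=b$ are characters.* Otherwise there is just one of them, a representation $\rho$ of $\mathrm{GL}_2$ with quadratic central character $\omega$. By (3.2), its inducing characters are $\eta_v$ and $\eta_v\omega_v$. Then
$$L^S(s,\rho\times\rho)=\zeta_F^S(s)^2L^S(s,\omega)^2$$
has a pole of order at least two at $s=1$, which is impossible.

Let $\chi_1,\chi_2$ be these characters, with $\chi_2=\chi_1$ if $d=1$. Lemma 3.5(2), applied to $\chi_1$, shows that $\pi$ is a lift from dimension at most $w$. So $w=m$ by (3.1).

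Therefore $\eta_v=\chi_{V,v}$. By (3.2), one of $\chi_V\chi_1$ and $\chi_V\chi_2$ is trivial at $v$, for almost every $v$. Two nontrivial quadratic characters are simultaneously nontrivial at infinitely many places, by Chebotarev's theorem. Hence $\chi_V\in\{\chi_1,\chi_2\}$. Applying Lemma 3.5(2) to $\chi_V$ and using (3.1), we obtain
$$\pi=\Theta_{V'}(\tau),\qquad \dim V'=\dim V,\qquad\operatorname{disc}V'=\operatorname{disc}V .$$

### 3.5 The Hasse invariants of $V'$

Fix a nonsingular $T\in\operatorname{Supp}\pi$. It embeds in both $V$ and $V'$. If $m=n+1$, the two complements are lines of the same discriminant, so $V'\simeq V$.

Let $m=n+2\ge5$, and suppose that $V'_v\not\simeq V_v$ at a finite place $v$. Write $V'_v=T_0\perp\mathbb H$. The space $T_0$ does not embed in $V_v$, since its complement would have discriminant $1$ and so would be $\mathbb H$. By Lemma 3.2, $\Sigma(\pi_v)$ contains $T$ but not $T_0$.

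The theta integral gives a map $\vartheta$ as in Proposition 3.4, so $\mathrm{Spin}(V')(F_v)$ acts trivially on $\tau$. This group is noncompact. By strong approximation, $\mathrm{Spin}(V')(\mathbb A)$ acts trivially too. The quotient of $\mathrm O(V')(\mathbb A)$ by its image is abelian. Hence $\tau$ is spanned by an automorphic character $\xi$. As $\tau$ is cuspidal, $V'$ is anisotropic over $F$.

Suppose that $\operatorname{Supp}\pi$ contains nonsingular matrices $T_1,T_2$ with different discriminants. Let $C_1,C_2$ be their complements in $V'$. The quadratic fields $K_i=F(\sqrt{\operatorname{disc}C_i})$ are distinct. By Lemma 3.1(2), $\xi$ is trivial on each $\mathrm O(C_i)(\mathbb A)$.

Modulo squares, the spinor norms of $\mathrm{SO}(C_i)(\mathbb A)$ are the norms of the ideles of $K_i$. Class field theory gives
$$\mathbb A^\times=F^\times\cdot N(\mathbb A_{K_1}^\times)\cdot N(\mathbb A_{K_2}^\times).$$
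Decompose the spinor norm of any $h\in\mathrm{SO}(V')(\mathbb A)$ in this way. The factor in $F^\times$ is positive at each real place where $V'$ is definite. It is therefore the spinor norm of an element of $\mathrm{SO}(V')(F)$, by [O, 101:8]. It follows that $\xi(h)=1$.

Since $\mathrm O(V')(\mathbb A)=\mathrm{SO}(V')(\mathbb A)\,\mathrm O(C_1)(\mathbb A)$, we get $\xi=1$. But the zeroth Fourier coefficient of $\theta(\varphi,1)$ is a nonzero multiple of $\omega_{V'}(g)\varphi(0)$. This contradicts the cuspidality of $\pi$.

So the nonsingular support has a single discriminant, and Theorem 1 contradicts (3.1). We conclude that $V'_v\simeq V_v$ at every finite place.

Finally, suppose that $F$ has at most one real place. The complements of $T$ in $V$ and $V'$ are binary spaces of equal discriminant, isometric at all finite places. By the product formula, their Hasse invariants also agree at the real place, if there is one. A real binary space is determined by its discriminant and Hasse invariant. Hence $V'\simeq V$. ∎

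### 3.6 Holomorphic forms

*Proof of Corollary 2.* Take $\psi_\infty(x)=e^{2\pi ix}$. The adelic form attached to $f$ generates a finite direct sum of irreducible cuspidal representations $\pi$. By the Iwasawa decomposition and strong approximation, every matrix in $\operatorname{Supp}\pi$ is rationally equivalent to one in $\operatorname{Supp}f$.

In case (1), Theorem 1 shows that each $\pi$ is a lift from an $n$-dimensional space. This space is positive definite because it is isometric to a member of $\operatorname{Supp}f$.

In case (2), apply the Main Theorem to a minimal space representing $\operatorname{Supp}\pi$. Its dimension has the parity of $\epsilon$, and hence of $m$. If this dimension is $m$, we may take the minimal space to be $V$. Otherwise it is $n=m-2$, and the space is isometric to a member of $\operatorname{Supp}f$, so it embeds in $V$.

For a definite space, the holomorphic forms in a theta lift are finite sums of theta series with pluriharmonic coefficients, by [KV]. ∎

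## 4. Local spectra

From here on everything is over $k$.

### 4.1 Preliminaries on Fourier–Jacobi modules

We use a standard fact about smooth representations of a vector group over $k$. Every nonzero vector has nonzero image in the coinvariants for some character. In particular, if the coinvariants vanish for all nontrivial characters, the action is trivial.

Let $T$ be a nonsingular $I\times I$ matrix, and let $i\notin I$. Let $\mathcal H$ be the group generated by $N_I$ and the root groups of $e_j\pm e_i$ for $j\in I$. It acts on $\pi_T$ through a Heisenberg group. The Stone–von Neumann theorem (see [We]) gives
$$\pi_T\simeq\mathcal S(T)\otimes\sigma . \tag{4.1}$$
Here $G^{(i)}\ltimes\mathcal H$ acts on $\mathcal S(T)$ by the Weil representation $\omega_T$. The factor $\sigma$ is a smooth representation of $G^{(i)}$, on which $\mathcal H$ acts trivially.

The root groups of the $e_i+e_j$ act on $\mathcal S(T)$ by multiplication by characters. Their only invariant functional is evaluation at $0$, up to scalars. So for $c\in k$, the functionals on $\pi_{\langle c\rangle\oplus T}$ are exactly
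$$\phi\otimes s\longmapsto\phi(0)\,\ell_0(s),\qquad \ell_0\in(\sigma_c)^*. \tag{4.2}$$
In particular, for $c\ne0$,
$$\sigma_c\ne0\iff T\perp\langle c\rangle\in\Sigma(\pi).$$

**Lemma 4.1.** *Let $\sigma$ be a smooth representation of $G_1$. Suppose that it has a nonzero functional which is invariant under the $\mathbf n(x)$ and transforms under the torus by a character $\lambda$. Then at least one of the following holds.*

1. *$\sigma_c\ne0$ for all $c\in k^\times$.*
2. *$\lambda=\mu_A$ for an anisotropic space $A$, and $\sigma_c\ne0$ for all $c\in k^\times$ represented by $A$.*

*Proof.* By Frobenius reciprocity, $\sigma$ maps nontrivially to the unnormalized principal series $I(\lambda)$. So an irreducible subrepresentation of $I(\lambda)$ is a subquotient of $\sigma$. We use the known structure of $I(\lambda)$, from [KR1] in the linear case and [W] in the genuine case.

If $I(\lambda)$ is irreducible, it has a Whittaker model for every $c$. If it is reducible, its irreducible subrepresentations are the spaces
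$$\{g\mapsto\omega_A(g)\phi(0):\phi\in\mathcal S(A)\},\qquad A\text{ anisotropic},\quad \mu_A=\lambda .$$
For $\dim A=0,1,2,3,4$ these are, in order, the trivial representation, an even Weil representation, half of a unitary principal series, a genuine special representation, and the Steinberg representation. Each has Whittaker models exactly for the $c$ represented by $A$.

The lemma follows because $\sigma\mapsto\sigma_c$ is exact. ∎

### 4.2 A formula for the exponent

Let $\mu\otimes\pi'$ be a quotient of $\pi_R$. Then $\Sigma(\pi')\subset\Sigma(\pi)$. The next two lemmas compute $\mu$ when the spectrum of $\pi$ is not much larger than that of $\pi'$.

**Lemma 4.2.** *Let $T\in\Sigma(\pi')$, and suppose that $T\perp\langle c\rangle\notin\Sigma(\pi)$ for some $c\in k^\times$. Then $\mu=\mu_{T\perp A}$ for an anisotropic space $A$. Moreover $T\perp\langle c'\rangle\in\Sigma(\pi)$ for every $c'\in k^\times$ represented by $A$.*

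*Proof.* Place $T$ on indices $I\subset\{2,\dots,n\}$, and use (4.1) with $i=1$. A nonzero functional on $\pi'_T$ pulls back to a functional on $\pi_{\langle0\rangle\oplus T}$, on which $t_1$ acts by $\mu$. Write it in the form (4.2). Evaluation at $0$ transforms under $t_1$ by $\mu_T$, so $\ell_0$ transforms by $\mu\mu_T^{-1}$. Apply Lemma 4.1 to $\sigma$. ∎

**Lemma 4.3.** *Let $T$ be a maximal member of $\Sigma(\pi')$ with respect to embedding. Suppose that $\dim T\le n-2$ and $T\perp\mathbb H\notin\Sigma(\pi)$. Then $\mu=\mu_T$.*

*Proof.* Place $T$ on indices $I\subset\{3,\dots,n\}$. Write $\pi'_T=\mathcal S(T)\otimes\sigma'$ as in (4.1), with $i=2$. By maximality, $\sigma'_c=0$ for all $c\ne0$. So the root group of $2e_2$ acts trivially on $\sigma'$. Its conjugates generate $G^{(2)}$, because the cover does not split. Hence $G^{(2)}$ acts trivially on $\sigma'$.

By (4.2), $\pi'_{\langle0\rangle\oplus T}$ has a nonzero functional on which $t_2$ acts by $\mu_T$. Pull it back to $\pi$. We get a nonzero functional $\ell$ on
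$$M=\pi_{0_2\oplus T},$$
on which $t_1$ acts by $\mu$ and $t_2$ acts by $\mu_T$. The cover of $\mathrm{GL}_2$, on the indices $1$ and $2$, acts on $M$.

We claim that the root group of $e_1-e_2$ acts trivially on $M$. If not, $M$ has a nonzero functional transforming under this group by a nontrivial character. View it as a functional on $\pi$, and translate it by a Weyl element of $G^{(2)}$. This element exchanges $e_1-e_2$ and $e_1+e_2$. It centralizes $N_I$ and the root groups of $2e_1$ and of $e_1+e_j$ for $j\in I$.

It follows that $\pi_{T^*}\ne0$ for some matrix of the form
$$T^*=\begin{pmatrix}0&a&0\\a&*&*\\0&*&T\end{pmatrix},\qquad a\ne0 .$$
This matrix is nonsingular and isometric to $\mathbb H\perp T$, contrary to hypothesis. The claim follows.

The group generated by the conjugates of this root group in the cover of $\mathrm{GL}_2$ therefore acts trivially on $M$. It contains an element conjugating $t_1$ into $t_2$. So $t_1$ and $t_2$ act in the same way on $M$, and applying $\ell$ gives $\mu=\mu_T$. ∎

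## 5. The unramified places

We prove both parts of Proposition 3.3 by induction on $n$. Choose a quotient $\mu\otimes\pi'$ of $\pi_R$ as in §2.3. For the inductive steps, note that
$$\eta|\cdot|^{w'/2-(n-1)}=\eta|\cdot|^{(w'+2)/2-n}. \tag{5.1}$$

### 5.1 Spectrum contained in $V$

Every $T\in\Sigma(\pi')$ embeds in $V$. By Witt's theorem, its complement is well defined up to isometry.

Suppose first that all these complements are isotropic. Taking $T=0$ gives $V=V_-\perp\mathbb H$, so $n\ge2$. Every member of $\Sigma(\pi')$ embeds in $V_-$, which has Witt index less than $n-1$. Apply the inductive hypothesis to $\pi'$ and $V_-$. Since $\chi_{V_-}=\chi_V$, the result follows from (2.1) and (5.1).

Otherwise, some $T\in\Sigma(\pi')$ has anisotropic complement $B$. This remains true when $T$ is enlarged, so we may take $T$ maximal.

If $\dim T\le n-2$, then Lemma 4.3 applies, because $T\perp\mathbb H$ does not embed in $V$. It gives $\mu=\mu_W$ with $W=T$.

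If $\dim T=n-1$, then $\dim B\le3$. The space $T\perp\langle c\rangle$ embeds in $V$ only when $B$ represents $c$, and $B$ misses a square class. Lemma 4.2 gives $\mu=\mu_W$ with $W=T\perp A$, where $B$ represents every class that $A$ does. By §2.1, $\dim A\le\dim B$, with equality only if $A\simeq B$.

In both cases $\dim W\le m$, with equality only if $W\simeq V$. Now (2.1) proves part (a). ∎

### 5.2 Spectrum with one discriminant

If $r\ge2$ and $\pi'$ satisfies the hypothesis of (b) for $(r-2,\delta)$, we conclude by induction and (5.1).

Otherwise $\Sigma(\pi')$ has a member $T$ of one of two kinds:

- $\dim T\ge r-1$;
- $\dim T=r-2$ and $\operatorname{disc}T\ne\delta$.

For $r\le1$ the zero space is of the first kind. We may take $T$ maximal.

In the second case $T\perp\mathbb H\notin\Sigma(\pi)$, and Lemma 4.3 gives $\mu=\mu_T$.

In the first case $\dim T$ is $r-1$ or $r$. There are at most $r-\dim T$ square classes $c$ with $T\perp\langle c\rangle\in\Sigma(\pi)$. Lemma 4.2 gives $\mu=\mu_{T\perp A}$ with $\dim A\le r-\dim T$.

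So $\mu=\mu_W$ with $\dim W\le r$, and (2.1) proves part (b). ∎

## 6. Arbitrary finite places

It remains to prove Proposition 3.4. We treat $G_1$ first and then reduce to it.

### 6.1 The isotropic ternary space

**Lemma 6.1.** *Let $B=\mathbb H\perp\langle c\rangle$. Let $\sigma$ be a smooth representation of $G_1$ with $\sigma_c=0$, and let $\Lambda:\mathcal S(B)\to\sigma$ be $G_1$-equivariant. Then $\Lambda(u\phi)=\Lambda(\phi)$ for every unipotent $u\in\mathrm{SO}(B)$.*

*Proof.* Choose coordinates with $Q(x,t,y)=xy+ct^2$ and
$$u\phi(x,t,y)=\phi(x-2cst-cs^2y,\ t+sy,\ y)$$
for some $s\in k$. Put $\hat\phi(z,t,y)=\int\phi(x,t,y)\psi(-xz)\,dx$. In this model $G_1$ acts linearly on $(z,y)$, and by $\omega_{\langle c\rangle}$ on the variable $t$. Also
$$\widehat{u\phi}(z,t,y)=\psi\bigl(-z(2cst+cs^2y)\bigr)\,\hat\phi(z,t+sy,y).$$

The transform of $(u-1)\phi$ vanishes at $(z,y)=(0,0)$. So it lies in the compact induction $\operatorname{ind}_{\tilde N}^{G_1}\mathcal S(k)$, where $\tilde N=\{\mathbf n(x)\}\times\{\pm1\}$ is the stabilizer of $(1,0)$. Its value at $(1,0)$ vanishes at $t=0$. Since $u$ commutes with $G_1$, we get
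$$(u-1)\mathcal S(B)\subset\operatorname{ind}_{\tilde N}^{G_1}\mathcal S(k^\times),$$
where $\mathbf n(x)$ acts on $\mathcal S(k^\times)$ by $\psi(xct^2)$.

It suffices to show that this induced representation has no nonzero map to $\sigma$. By Frobenius reciprocity, such a map is determined by an $\tilde N$-invariant pairing of $\mathcal S(k^\times)$ with the smooth dual $\sigma^\vee$.

Given $\phi_0\in\mathcal S(k^\times)$, choose a compact open set $D\subset ck^{\times2}$ containing $ct^2$ for all $t$ in the support of $\phi_0$. Let $e_D$ be the test function on $\{\mathbf n(x)\}$ whose Fourier transform is the characteristic function of $D$. Then $e_D\phi_0=\phi_0$.

On the other hand $e_D\sigma=0$, because $\sigma_{c'}=0$ for all $c'\in D$. So the transpose of $e_D$ kills $\sigma^\vee$. The pairing therefore vanishes on $\phi_0$. ∎

### 6.2 The space of dimension $n+2$

*Proof of Proposition 3.4.* Choose $T\in\Sigma(\pi)$ of dimension $n$, and a nonzero functional $\ell$ on $\pi_T$. Since $\vartheta$ is surjective, $T=Q(x)$ for some $x\in V^n$. Let $X$ be the span of $x$, and let $C=X^\perp$. The plane $C$ is anisotropic, since $T\not\simeq T_0$.

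The coinvariants $\mathcal S(V^n)_T$ are the Schwartz functions on the orbit $Q^{-1}(T)\simeq \mathrm O(C)\backslash \mathrm O(V)$. By Frobenius reciprocity,
$$\ell(\vartheta(\varphi\otimes\xi))=\int_{\mathrm O(C)\backslash \mathrm O(V)}\varphi(h^{-1}x)\,\lambda(h\xi)\,dh \tag{6.1}$$
for a nonzero $\mathrm O(C)$-invariant functional $\lambda$ on $\tau$. If $x$ is replaced by another basis $xa$ of $X$, and $\ell$ by $\ell\circ\pi(\mathbf m(a))$, then $\lambda$ changes only by a scalar. Let $\Gamma\subset \mathrm O(V)$ be the stabilizer of $\lambda$. It is closed.

Let $Y$ be the set of $y\in X$ such that $-Q(y)$ is a nonzero value of $C$. It is open. To see that it is nonempty, take an isotropic vector of $V=X\perp C$. If its component in $C$ is nonzero, its component in $X$ lies in $Y$. If not, $X$ is isotropic and represents every scalar. Hence $Y$ spans $X$.

Fix $y\in Y$ and put $B=C\perp ky$. This is an isotropic ternary space, say $B=\mathbb H\perp\langle c\rangle$. We show that $\Gamma$ contains every unipotent element of $\mathrm{SO}(B)$.

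Choose $x=(y,x')$, where $x'$ is a basis of $T'=B^\perp$. Since $V=T'\perp B$, Witt cancellation gives $T'\perp\langle c\rangle\simeq T_0$. Write $\pi_{T'}=\mathcal S(T')\otimes\sigma$ as in (4.1), with $i=1$. Then $\sigma_c=0$.

Frobenius reciprocity for the orbit of $x'$ gives an isomorphism
$$\bigl(\mathcal S(V^n)_{T'}\otimes\tau\bigr)_{\mathrm O(V)}\simeq\bigl(\mathcal S(V)\otimes\tau\bigr)_{\mathrm O(B)},\qquad
\varphi\otimes\xi\mapsto\int_{\mathrm O(B)\backslash \mathrm O(V)}(h\varphi)(\,\cdot\,,x')\otimes h\xi\;dh .$$
It is equivariant for $G^{(1)}\ltimes\mathcal H$. Since $\mathcal S(V)=\mathcal S(T')\otimes\mathcal S(B)$, the map $\vartheta$ induces a map
$$\mathcal S(T')\otimes\mathcal S(B)\otimes\tau\longrightarrow\mathcal S(T')\otimes\sigma .$$
This commutes with $\mathcal H$. So it equals $1\otimes\Lambda$ for a $G^{(1)}$-equivariant map $\Lambda:\mathcal S(B)\otimes\tau\to\sigma$.

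Write $\ell$ in the form (4.2). Integrating (6.1) in stages and comparing with the isomorphism above, we find
$$\ell_0(\Lambda(\phi\otimes\xi))=\int_{\mathrm O(C)\backslash \mathrm O(B)}\phi(h^{-1}y)\,\lambda(h\xi)\,dh,\qquad\phi\in\mathcal S(B).$$
By Lemma 6.1, the left side does not change when $\phi$ is replaced by $u\phi$, for $u$ unipotent and $\xi$ fixed. The orbit of $y$ is closed, so $\phi$ restricts to an arbitrary test function on it. Hence $h\mapsto\lambda(h\xi)$ is right invariant under $u$. That is, $u\in\Gamma$.

The unipotent elements generate an open noncompact subgroup of $\mathrm{SO}(B)$. Identify $\mathfrak{so}(V)$ with $\wedge^2V$. The Lie algebra of $\Gamma$, as a Lie group over $\mathbb Q_p$, contains $\wedge^2(C\perp ky)$ for all $y\in Y$. So it contains $\wedge^2C$ and $C\wedge X$. For nonzero $e\in C$, the bracket $[e\wedge y,e\wedge y']$ is a nonzero multiple of $y\wedge y'$. So the Lie algebra also contains $\wedge^2X$.

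Thus $\Gamma$ is open, and its preimage in $\mathrm{Spin}(V)(k)$ is open and noncompact. By a theorem of Tits [P], a proper open subgroup of an isotropic, simply connected, almost simple $p$-adic group is compact. Hence $\lambda$ is invariant under $\mathrm{Spin}(V)(k)$.

The vectors $h\xi-\xi$, for $h\in\mathrm{Spin}(V)(k)$ and $\xi\in\tau$, span an $\mathrm O(V)$-stable subspace of $\ker\lambda$. Since $\tau$ is irreducible and $\lambda\neq0$, this subspace is zero. ∎
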